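\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide,amssymb}

\title[Classifying equivariant minimal surfaces]{An elementary proof of the classification of equivariant minimal surfaces in $\mathbb{CH}^2$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CH}{\mathbb{CH}}
\newcommand{\caA}{\mathcal{A}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caQ}{\mathcal{Q}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\g}[2]{\langle{#1},{#2}\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Loftin and McIntosh classified the equivariant minimal surfaces in $\CH^2$ which are neither holomorphic nor anti-holomorphic by a marked conformal structure, two divisors and an extension class. This paper gives a short proof of their theorem which does not use the nonabelian Hodge correspondence. One curvature calculation yields the structure equations and all the invariants. The surface with given data is then found by minimising a functional of two real functions. The extension class enters this functional only through one non-negative term, computed from a finite Gram matrix, and the stability inequalities give coercivity through Jensen's inequality.
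\end{abstract}

\maketitle

\section{Introduction}

In this article we give an elementary proof of the main theorem of Loftin \& McIntosh \cite{LofM}, which classifies equivariant minimal surfaces in the complex hyperbolic plane $\CH^2$. Let $\Sigma$ be a closed oriented surface of genus $g\geq 2$ and let $G=PU(2,1)$. A marked conformal structure $c$ presents $\Sigma$ as a quotient $\Sigma_c$ of the Poincar\'e disc $\caD$, with canonical bundle $K$. We study pairs $(\rho,f)$ in which $\rho:\pi_1\Sigma\to G$ is a representation and $f:\caD\to\CH^2$ satisfies $f\circ\delta=\rho(\delta)\circ f$ for all $\delta\in\pi_1\Sigma$. For $a\in G$ the pairs $(\rho,f)$ and $(a\rho a^{-1},a\circ f)$ are \emph{$G$-equivalent}. We call $f$ \emph{minimal} when it is weakly conformal and harmonic, so branch points are allowed. We call $\rho$ \emph{irreducible} when it preserves no line or plane in $\C^3$. The remaining terms in the statement are recalled in \S\ref{sec:toda}.

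\begin{thm}[Loftin \& McIntosh]\label{thm:main}
For each marked conformal structure $c$ there is a bijection between
\begin{enumerate}
\item[(a)] $G$-equivalence classes of pairs $(\rho,f)$ in which $\rho$ is irreducible and $f$ is minimal and neither holomorphic nor anti-holomorphic, and
\item[(b)] triples $(D_1,D_2,\xi)$ in which $D_1,D_2$ are effective divisors whose degrees satisfy
\begin{equation}\label{eq:stab}
2d_1+d_2<6(g-1),\qquad d_1+2d_2<6(g-1),
\end{equation}
and $\xi\in H^1(\Sigma_c,K^{-2}(D_1+D_2))$.
\end{enumerate}
It has the following properties.
\begin{enumerate}
\item[(i)] $D_1$ and $D_2$ are the divisors of anti-complex and complex points of $f$. The Higgs bundle of the pair is $V\oplus 1$ with Higgs field $(\Phi_1,\Phi_2)$, where
\begin{equation}\label{eq:V}
0\to K^{-1}(D_1)\stackrel{\Phi_1}{\to}V\stackrel{\Phi_2}{\to}K(-D_2)\to 0
\end{equation}
is the extension with class $\xi$.
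\item[(ii)] Let $\caQ$ be the cubic differential of $f$ and $\gamma_1,\gamma_2$ the two parts of its induced metric. Then $\xi$ is the Dolbeault class of $-\bar\caQ/\gamma_1\gamma_2$, and it vanishes exactly when $\caQ$ does.
\item[(iii)] The Toledo invariant is $\tau(\rho)=\tfrac23(d_2-d_1)$. The map $f$ is an immersion exactly when $D_1,D_2$ are disjoint, and then its normal bundle has Euler number $\chi(T\Sigma^\perp)=2(g-1)-d_1-d_2$. In general the branch divisor is $\min(D_1,D_2)$, and its degree must be added to this number.
\end{enumerate}
\end{thm}

Since $c$ is the conformal class of the induced metric, the quadruple $(\Sigma_c,D_1,D_2,\xi)$ is a complete invariant of the surface. The statement is \cite[Thm 1.1]{LofM}, including the converse and the branched case treated in \cite[\S\S 2--3]{LofM}.

The original proof has three ingredients. The bijection comes from the nonabelian Hodge correspondence of Hitchin, Simpson, Donaldson and Corlette \cite{Hit,Sim88,Don,Cor}. Part (ii) comes from local frames, which have to be modified at complex and anti-complex points, followed by a calculation with \v{C}ech cocycles. Part (iii) adapts formulas of Webster \cite{Web} and Wolfson \cite{Wol}. The later accounts \cite{McI,BisGK} rest on the same correspondence. The only other approach we know is that of Huang, Lucia \& Tarantello \cite{HuaLT}, which covers the Lagrangian case $D_1=D_2=0$. Following Gon\c{c}alves \& Uhlenbeck \cite{GonU}, they minimise a Donaldson functional whose variables are a conformal factor and a representative of $\xi$. They obtain uniqueness from the second variation, a mountain pass construction and Ekeland's principle.

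The proof given here uses none of these results. Beyond the basic geometry of Hermitian bundles it needs Serre duality, the linear theory of the scalar Laplacian, and Trudinger's compactness theorem for $u\mapsto e^u$. In \S\ref{sec:toda} we write the structure equations globally, with a single $3\times 3$ matrix of one-forms. The divisors are built into the line bundles, so no point needs special treatment, and (i)--(iii) and \eqref{eq:stab} can be read off. In \S\ref{sec:exist} we solve the equations. The key step is to regard $\xi$ as a linear form on a finite dimensional space of cubic differentials and to \emph{define} $\caQ$ to be the vector representing it for the unknown metrics. Only two real functions remain to be found. The term which $\xi$ contributes to their functional is non-negative and weakly continuous, so it never has to be estimated. In \S\ref{sec:unique} irreducibility and uniqueness each follow from one application of Stokes' theorem, and this completes the proof. The brief \S\ref{sec:hol} shows that the same calculations give the companion result \cite[Thm 1.2]{LofM} on holomorphic maps. We do not revisit the moduli spaces which \cite{LofM} builds from these two theorems, or its results on almost Fuchsian representations.

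Several ideas are borrowed. The equations \eqref{eq:toda} are the Toda equations which appear in local form in \cite[\S 3]{LofM}. The sequence \eqref{eq:V} is obtained as it is there, and the block form of its $\bar\partial$-operator is used in \cite[\S 4]{McI}. Our functional is a version, with two metrics and with divisors, of the one in \cite{GonU,HuaLT} after minimising over the representatives of $\xi$; the holomorphicity of $\caQ$ is already a source of compactness in \cite{HuaLT}. The minimisation is in the style of Kazdan \& Warner \cite{KazW}. The two calculations in \S\ref{sec:unique} are instances of Bochner formulas familiar from \cite{Hit,Cor,Sim92}, and we carry them out in full.

\section{Minimal surfaces and the Toda equations.}\label{sec:toda}

We fix $c$ from now on. In a holomorphic chart $z$ we write $Z=\partial/\partial z$ and $\bar Z=\partial/\partial\bar z$.

\subsection{Equivariant maps and their connections.}
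Let $\C^{2,1}$ be $\C^3$ with the form $\g{v}{w}=v_1\bar w_1+v_2\bar w_2-v_3\bar w_3$. Then $\CH^2$ is the space of negative lines $\ell\subset\C^{2,1}$, and its tangent space at $\ell$ is the complex vector space $\Hom(\ell,\ell^\perp)$. Evaluation on a unit vector of $\ell$ gives this a Hermitian metric, also written $\g{\cdot}{\cdot}$, of holomorphic sectional curvature $-4$. The Levi-Civita connection is induced by projecting $d$ orthogonally onto $\ell$ and $\ell^\perp$.

A pair $(\rho,f)$ determines a \emph{triple} $(V,\nabla^V,\varphi)$ over $\Sigma$, by which we mean a rank two Hermitian bundle, a unitary connection on it, and a one-form with values in it. Here $V=f^{-1}T\CH^2/\rho$, $\nabla^V$ is the Levi-Civita connection, and $\varphi=df=\varphi_Z\,dz+\varphi_{\bar Z}\,d\bar z$. The zeroes of $\varphi_Z$ are the \emph{anti-complex points} and those of $\varphi_{\bar Z}$ are the \emph{complex points}. The invariants in Theorem \ref{thm:main} are
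\begin{gather}
\gamma_1=|\varphi_Z|^2dz\,d\bar z,\qquad \gamma_2=|\varphi_{\bar Z}|^2dz\,d\bar z,\qquad
\caQ=\g{\nabla^V_Z\varphi_Z}{\varphi_{\bar Z}}\,dz^3,\label{eq:inv}\\
\tau(\rho)=\frac2\pi\int_\Sigma f^*\omega=\frac1\pi\int_\Sigma(|\varphi_Z|^2-|\varphi_{\bar Z}|^2)\,i\,dz\wedge d\bar z,\label{eq:tau}
\end{gather}
where $\omega$ is the K\"ahler form.

For any triple let $E=V\oplus 1$, and let $e$ be the unit section of the trivial summand. Extend $\g{\cdot}{\cdot}$ to $E$ by $e\perp V$ and $\g ee=-1$. This form is preserved by the connection
\begin{equation}\label{eq:nabla}
\nabla e=\varphi,\qquad \nabla v=\nabla^Vv+\g{v}{\varphi}e\quad(v\in\Gamma(V)).
\end{equation}
Call the triple \emph{integrable} when the curvature $R$ of $\nabla$ is scalar. The next lemma is the usual principle of moving frames.

\begin{lem}\label{lem:dict}
This construction is a bijection from $G$-equivalence classes of pairs $(\rho,f)$, with $f$ smooth, to isomorphism classes of integrable triples. The $\rho$-invariant subspaces of $\C^{2,1}$ correspond to the $\nabla$-parallel sub-bundles of $E$.
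\end{lem}

\begin{proof}
View $f$ as a line sub-bundle $\ell\subset\caD\times\C^{2,1}$. The centre of $U(2,1)$ acts trivially on $\Hom(\ell,\C^{2,1})=\Hom(\ell,\ell^\perp)\oplus\Hom(\ell,\ell)$, so this bundle descends to $\Sigma$. There it equals $E$, with $e$ the inclusion of $\ell$. The tensor product connection is \eqref{eq:nabla}, and its curvature is that of $\ell^{-1}$, which is scalar.

Conversely, pull an integrable triple back to $\caD$. There $R=i\,d\theta\cdot I$ for a real one-form $\theta$, so $\nabla-i\theta$ is flat and preserves $\g{\cdot}{\cdot}$. Hence there is an isometric trivialisation $E\simeq\caD\times\C^{2,1}$ in which
\begin{equation}\label{eq:theta}
\nabla=d+i\theta.
\end{equation}
Two such trivialisations, for any choices of $\theta$, differ by a map $F:\caD\to U(2,1)$ with $F^{-1}dF$ scalar, and such a map is constant in $G$. So $f=[e]$ is well defined up to $G$, and the deck transformations give a representation $\rho$ for which $f$ is equivariant. Since $\nabla e\perp e$, the projection of $de$ to $\ell=\C e$ is $-i\theta e$. Evaluation on $e$ therefore identifies $\Hom(\ell,\C^{2,1})$ and its connection with $(E,\nabla)$, so the two constructions are mutually inverse. The last statement follows from \eqref{eq:theta}.
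\end{proof}

Changing the sign of $\g ee$ gives a positive definite metric $(\cdot,\cdot)$ on $E$. All norms and adjoints below refer to positive definite metrics. Give $E$ the holomorphic structure defined by the unitary connection $\nabla^E=\nabla^V\oplus d$. Then \eqref{eq:nabla} reads
\begin{equation}\label{eq:higgs}
\nabla=\nabla^E+\Phi+\Phi^*,
\end{equation}
where $\Phi$ has the components $\Phi_1=\varphi_Z\,dz:1\to KV$ and $\Phi_2=\g{\cdot}{\varphi_{\bar Z}}dz:V\to K$. The tension field of $f$ is a positive multiple of $\nabla^V_{\bar Z}\varphi_Z=\nabla^V_Z\varphi_{\bar Z}$. So $f$ is harmonic exactly when $\Phi$ is holomorphic, and then $(E,\Phi)$ is the \emph{Higgs bundle} of the pair. Further, $f$ is weakly conformal exactly when $\g{\varphi_Z}{\varphi_{\bar Z}}=0$, i.e., $\Phi_2\Phi_1=0$. It is holomorphic when $\Phi_2=0$ and anti-holomorphic when $\Phi_1=0$.

\subsection{The Toda equations.}
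Given effective divisors $D_1,D_2$, set
\[
L_j=K^{-1}(D_j),\qquad W=H^0(\Sigma_c,KL_1^{-1}L_2^{-1}).
\]
Let $s_j$ be the canonical section of $\caO(D_j)=KL_j$, regarded as a holomorphic $(1,0)$-form with values in $L_j$. A $(1,0)$-form $p$ with values in a Hermitian line bundle has an adjoint $p^*$, which is a $(0,1)$-form with values in the dual bundle. We write $|p|^2$ for the non-negative \emph{two-form} $i\,p\wedge p^*$.

For a Hermitian metric $\gamma_j$ on $L_j$ let $\Omega_j=i\partial\bar\partial\log\gamma_j$, computed in any holomorphic frame. This is $-i$ times the Chern curvature, so $\int_\Sigma\Omega_j=2\pi(2g-2-d_j)$.

\begin{defn}
A \emph{Toda solution} for $(D_1,D_2)$ consists of smooth Hermitian metrics $\gamma_j$ on $L_j$ and an element $q\in W$ for which
\begin{equation}\label{eq:toda}
\tfrac13(\Omega_j+\Omega_1+\Omega_2)=|s_j|^2+|q|^2,\qquad j=1,2.
\end{equation}
Its \emph{class} is $-[q^*]\in H^{0,1}(\Sigma_c,L_1L_2)\simeq H^1(\Sigma_c,K^{-2}(D_1+D_2))$.
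\end{defn}

\begin{prop}\label{prop:toda}
The $G$-equivalence classes of pairs $(\rho,f)$, with $f$ minimal and neither holomorphic nor anti-holomorphic, correspond bijectively to pairs of effective divisors equipped with a Toda solution.
\end{prop}

\begin{proof}
For such an $f$ let $D_j$ be the divisor of zeroes of $\Phi_j$. Dividing $\Phi_j$ by $s_j$ gives nowhere vanishing holomorphic maps $L_1\to V\to L_2^{-1}$ with zero composite. As $V$ has rank two, they form an exact sequence \eqref{eq:V}. Split it orthogonally. Then $V=L_1\oplus L_2^{-1}$ as a smooth bundle, its metric is $\gamma_1\oplus\gamma_2^{-1}$ for metrics $\gamma_j$ on $L_j$, and
\begin{equation}\label{eq:triple}
\nabla^V=\nabla^0+\begin{pmatrix}0&-q^*\\ q&0\end{pmatrix},\qquad
\varphi=\begin{pmatrix}s_1\\ s_2^*\end{pmatrix}.
\end{equation}
Here $\nabla^0$ is the direct sum of the Chern connections, and $q$, the second fundamental form of $L_1\subset V$, is a smooth $(1,0)$-form with values in $L_1^{-1}L_2^{-1}$. Conversely, any divisors $D_j$, metrics $\gamma_j$ and smooth form $q$ define a triple by \eqref{eq:triple}. For it $\Phi_j$ is holomorphic with divisor $D_j$ and $\Phi_2\Phi_1=0$, and the construction just given returns the same $\gamma_j$ and $q$.

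By Lemma \ref{lem:dict} it remains to decide when this triple is integrable. On $E=L_1\oplus 1\oplus L_2^{-1}$ we have
\begin{equation}\label{eq:matrix}
\nabla=\nabla^0+\Theta,\qquad
\Theta=\begin{pmatrix}0&s_1&-q^*\\ s_1^*&0&s_2\\ q&s_2^*&0\end{pmatrix},\qquad
\Phi=\begin{pmatrix}0&s_1&0\\ 0&0&s_2\\ 0&0&0\end{pmatrix},
\end{equation}
and $R=(\nabla^0)^2+d^{\nabla^0}\Theta+\Theta\wedge\Theta$. Each off-diagonal entry of $\Theta\wedge\Theta$ is a product of two one-forms of the same type, and so vanishes. Since $\bar\partial s_j=0$, it follows that $R$ is diagonal exactly when $\bar\partial q=0$, i.e., $q\in W$. The diagonal entries of $iR$ are
\begin{equation}\label{eq:diag}
-\Omega_1+|s_1|^2+|q|^2,\qquad |s_2|^2-|s_1|^2,\qquad \Omega_2-|s_2|^2-|q|^2.
\end{equation}
They agree exactly when the first and third equal the mean $\tfrac13(\Omega_2-\Omega_1)$ of all three, and this is \eqref{eq:toda}.
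\end{proof}

\subsection{The invariants.}
For $\xi\in H^{0,1}(\Sigma_c,L_1L_2)$ with representative $\beta$, define $\lambda_\xi\in W^*$ by $\lambda_\xi(p)=-i\int_\Sigma p\wedge\beta$. Serre duality says that $W$ is finite dimensional and that $\xi\mapsto\lambda_\xi$ is an isomorphism onto $W^*$. So for any metrics $\gamma_j$ and any $q\in W$,
\begin{equation}\label{eq:serre}
\xi=-[q^*]\quad\Longleftrightarrow\quad \lambda_\xi(p)=i\int_\Sigma p\wedge q^*\ \text{ for all }p\in W.
\end{equation}

\begin{cor}\label{cor:inv}
Let $(\rho,f)$ correspond to a Toda solution for $(D_1,D_2)$ of class $\xi$. Then the inequalities \eqref{eq:stab} and properties (i)--(iii) of Theorem \ref{thm:main} hold.
\end{cor}

\begin{proof}
Integrating \eqref{eq:toda} gives
\begin{equation}\label{eq:a}
a_j:=\frac{2\pi}{3}\bigl(6(g-1)-d_j-d_1-d_2\bigr)=\int_\Sigma(|s_j|^2+|q|^2).
\end{equation}
Thus $a_1,a_2>0$, which is \eqref{eq:stab}.

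(i) In a smooth splitting, the class of an extension is represented by the off-diagonal entry of its $\bar\partial$-operator. By \eqref{eq:triple} this entry is $-q^*$.

(ii) Away from the divisors $s_j(Z)$ is the frame $Z$ of $L_j$, and by \eqref{eq:triple} its length is $|\varphi_Z|$ for $j=1$ and $|\varphi_{\bar Z}|$ for $j=2$. So the metrics $\gamma_j$ are those of \eqref{eq:inv}. Also by \eqref{eq:triple}, $\caQ=s_2qs_1$. In other words $q$ is $\caQ$, viewed as a section of $K^3(-D_1-D_2)$, and $q^*=\bar\caQ/\gamma_1\gamma_2$. If $\xi=0$ then \eqref{eq:serre} with $p=q$ gives $\int_\Sigma|q|^2=0$, so $\caQ=0$. The converse is clear.

(iii) By \eqref{eq:tau} and \eqref{eq:a},
\begin{equation}\label{eq:toledo}
\pi\tau(\rho)=\int_\Sigma(|s_1|^2-|s_2|^2)=a_1-a_2=\frac{2\pi}3(d_2-d_1).
\end{equation}
The metric $\gamma_2$ gives a conjugate linear isomorphism $L_2^{-1}\to L_2$, and hence an orientation reversing real isomorphism $V\to L_1\oplus L_2$. This turns $df=\varphi$ into the holomorphic map
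\[
(s_1,s_2):T\Sigma=K^{-1}\to L_1\oplus L_2.
\]
Its divisor of zeroes is $B=\min(D_1,D_2)$, of degree $b$ say, and its image spans a sub-bundle isomorphic to $K^{-1}(B)$. The quotient has degree $d_1+d_2-2(g-1)-b$, and it is the normal bundle with the opposite orientation. Therefore $\chi(T\Sigma^\perp)=2(g-1)-d_1-d_2+b$.
\end{proof}

\begin{rem}
Away from the divisors $\Phi$ is a single Jordan block, so its only proper invariant sub-bundles are $L_1$ and $L_1\oplus 1$. Their slopes are less than that of $E$ exactly when $a_1>0$ and $a_2>0$ respectively. Thus \eqref{eq:stab} says that $(E,\Phi)$ is stable. This is the point at which \cite{LofM} appeals to the nonabelian Hodge correspondence, and the next two sections replace that appeal.
\end{rem}

\section{Solutions with prescribed extension class.}\label{sec:exist}

\begin{thm}\label{thm:exist}
If $D_1,D_2$ satisfy \eqref{eq:stab} then every $\xi\in H^{0,1}(\Sigma_c,L_1L_2)$ is the class of a Toda solution.
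\end{thm}

Let $\mathcal H$ be the Sobolev space of real functions on $\Sigma$ with one derivative in $L^2$. We use the following classical consequence of Trudinger's inequality on a closed surface (see \cite[\S 3]{KazW} or \cite[Thm 2.46]{Aub}):
\begin{enumerate}
\item[(T)] \emph{If $u\in\mathcal H$ then $e^u\in L^1$. If $u_n\to u$ weakly in $\mathcal H$ then $e^{u_n}\to e^u$ in $L^1$.}
\end{enumerate}

Fix a conformal metric on $\Sigma_c$ of area one, with area form $\nu$ and Laplacian $\Delta$, so that $i\partial\bar\partial u=\tfrac12(\Delta u)\nu$. By solving Poisson's equation, choose metrics $\gamma_j^0$ on $L_j$ whose curvatures are constant multiples of $\nu$. We look for a solution of the form $\gamma_j=e^{w_j}\gamma_j^0$, and we set $w=w_1+w_2$. Then $|s_j|^2=k_je^{w_j}\nu$ for a fixed smooth function $k_j\geq0$. Locally $k_j$ is a positive smooth multiple of some power $|z|^{2m}$, so $\log k_j$ is integrable.

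The inner product $i\int_\Sigma p\wedge q^*$ on $W$ depends only on $w$, which enters as the weight $e^{-w}$. By (T) it is defined, and positive definite, for every $w\in\mathcal H$. Let $q_w\in W$ be the vector representing $\lambda_\xi$ in this inner product, and set
\[
N(w)=\int_\Sigma|q_w|^2\geq 0,
\]
where $|q_w|^2$ includes the weight $e^{-w}$. By \eqref{eq:serre}, $(\gamma_1,\gamma_2,q_w)$ is a Toda solution of class $\xi$ as soon as $w_1,w_2$ are smooth and satisfy \eqref{eq:toda}. With the constants $a_j$ defined in \eqref{eq:a}, these equations now read
\begin{equation}\label{eq:scalar}
\tfrac16\Delta(w_j+w)\,\nu=(k_je^{w_j}-a_j)\nu+|q_w|^2,\qquad j=1,2.
\end{equation}

\begin{lem}\label{lem:N}
The function $N$ is continuous along weakly convergent sequences in $\mathcal H$. For $w\in\mathcal H$ and smooth $v$,
\[
\frac{d}{dt}\Big|_{t=0}N(w+tv)=\int_\Sigma v\,|q_w|^2.
\]
\end{lem}

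\begin{proof}
Choose a basis $p_1,\dots,p_n$ of $W$. Let $M(w)$ be its Gram matrix, with entries $i\int_\Sigma p_k\wedge p_l^*$, and let $\lambda$ be the constant column vector with entries $\lambda_\xi(p_k)$. Then $q_w=\sum\bar x_lp_l$ for $x=M^{-1}\lambda$, and
\[
N=x^*Mx=\lambda^*M^{-1}\lambda.
\]
The entries of $M(w)$ are integrals of $e^{-w}$ against fixed smooth two-forms, so the first claim follows from (T). Differentiating along $w+tv$ inserts a factor $-v$ into each of these integrals. Hence $\dot N=-x^*\dot Mx=\int_\Sigma v|q_w|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
On $\mathcal H\times\mathcal H$ define
\[
J(w_1,w_2)=\frac1{12}\int_\Sigma\bigl(|dw_1|^2+|dw_2|^2+|dw|^2\bigr)\nu+\sum_{j=1}^2\int_\Sigma(k_je^{w_j}-a_jw_j)\nu+N(w).
\]
Let $m_j=\int_\Sigma w_j\nu$ and $C_j=\exp\int_\Sigma(\log k_j)\nu>0$. Jensen's inequality gives $\int_\Sigma k_je^{w_j}\nu\geq C_je^{m_j}$. Since $N\geq0$,
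\[
J(w_1,w_2)\geq\sum_{j=1}^2\Bigl(\tfrac1{12}\|dw_j\|_{L^2}^2+C_je^{m_j}-a_jm_j\Bigr).
\]
By \eqref{eq:stab} we have $a_j>0$, so $C_je^m-a_jm\to+\infty$ as $m\to\pm\infty$. Therefore $J$ is bounded below, and both $\|dw_j\|_{L^2}$ and $m_j$ are bounded along a minimising sequence. By the Poincar\'e inequality the sequence is bounded in $\mathcal H\times\mathcal H$, so a subsequence converges weakly. The first term of $J$ is weakly lower semicontinuous, and the other terms converge by (T) and Lemma \ref{lem:N}. The limit $(w_1,w_2)$ is therefore a minimiser.

Varying $w_j$ by a smooth function and using Lemma \ref{lem:N} shows that \eqref{eq:scalar} holds weakly. Now $q_w$ is one fixed holomorphic section, so \eqref{eq:scalar} expresses each $\Delta w_j$ as a combination of $1,e^{w_1},e^{w_2},e^{-w}$ with smooth coefficients. These functions lie in $L^2$, by (T) applied to $2w_j$ and $-2w$. Hence each $w_j$ has two derivatives in $L^2$ and so is H\"older continuous. Repeated use of the Schauder estimates shows that it is smooth.
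\end{proof}

\section{Irreducibility and uniqueness.}\label{sec:unique}

Consider a Toda solution. In a chart write $\Phi=A\,dz$ and $R=r\,dz\wedge d\bar z\cdot I$. Since $\nabla^E_{\bar Z}A=0$, equation \eqref{eq:higgs} gives
\begin{equation}\label{eq:hitchin}
[\nabla^E_Z,\nabla^E_{\bar Z}]+[A,A^*]=rI.
\end{equation}
By the middle entry of \eqref{eq:diag} and by \eqref{eq:toledo}, the integral $\int_\Sigma r\,i\,dz\wedge d\bar z=a_2-a_1$ depends only on $d_1,d_2$.

\begin{prop}\label{prop:irred}
The representation of a Toda solution is irreducible.
\end{prop}

\begin{proof}
If $\rho$ preserves a plane then it preserves the $\g{\cdot}{\cdot}$-orthogonal line, so suppose that $\rho$ preserves a line. A vector spanning it gives, in the trivialisation \eqref{eq:theta}, a nowhere zero section $\sigma$ of $E$ over $\caD$ with $(\nabla-i\theta)\sigma=0$. For the unitary connection $\nabla'=\nabla^E-i\theta$ we have
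\[
\nabla'_Z\sigma=-A\sigma,\qquad\nabla'_{\bar Z}\sigma=-A^*\sigma,\qquad\nabla'_{\bar Z}A=0.
\]
Hence $\bar Z(A\sigma,\sigma)=-|A\sigma|^2-|A^*\sigma|^2$ and $\bar Z|\sigma|^2=-2(\sigma,A\sigma)$. So $\alpha=(A\sigma,\sigma)/|\sigma|^2$ satisfies
\[
\bar Z\alpha=\frac{2|(A\sigma,\sigma)|^2-|A\sigma|^2|\sigma|^2-|A^*\sigma|^2|\sigma|^2}{|\sigma|^4}\leq0,
\]
by the Cauchy--Schwarz inequality applied to $(A\sigma,\sigma)$ and to $(\sigma,A^*\sigma)$. The form $\alpha\,dz$ depends only on the line $\C\sigma$, so it descends to $\Sigma$, and Stokes' theorem forces equality everywhere. Thus $\sigma$ is an eigenvector of both $A$ and $A^*$. These are nilpotent, so both kill $\sigma$. But away from the divisors $\ker A=L_1$ and $\ker A^*=L_2^{-1}$ by \eqref{eq:matrix}, a contradiction.
\end{proof}

\begin{prop}\label{prop:unique}
Two Toda solutions for $(D_1,D_2)$ with the same class are equal.
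\end{prop}

\begin{proof}
Mark the objects of the second solution with a tilde. By hypothesis $\tilde q^*-q^*=\bar\partial\zeta$ for a smooth section $\zeta$ of $L_1L_2$, where each adjoint is taken in the metrics of its own solution. By \eqref{eq:triple} and \eqref{eq:matrix} the isomorphism
\[
T=\begin{pmatrix}1&0&\zeta\\0&1&0\\0&0&1\end{pmatrix}:E\to\tilde E
\]
is holomorphic and satisfies $\tilde AT=TA$. We show that it is an isometry.

Give $\Hom(E,\tilde E)$ its induced metric and unitary connection $\hat\nabla$. The operator $\caA S=\tilde AS-SA$ on this bundle has adjoint $\caA^*S=\tilde A^*S-SA^*$, and \eqref{eq:hitchin} for the two solutions gives
\[
[\hat\nabla_Z,\hat\nabla_{\bar Z}]+[\caA,\caA^*]=(\tilde r-r)I.
\]
Since $\hat\nabla_{\bar Z}T=0$ and $\caA T=0$, we get $\hat\nabla_{\bar Z}\hat\nabla_ZT=\caA\caA^*T+(r-\tilde r)T$. Therefore
\[
\bar ZZ\log|T|^2=(r-\tilde r)+\frac{|\caA^*T|^2}{|T|^2}
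+\frac{|\hat\nabla_ZT|^2|T|^2-|(\hat\nabla_ZT,T)|^2}{|T|^4}.
\]
Multiply by $i\,dz\wedge d\bar z$ and integrate over $\Sigma$. The left hand side and the term $r-\tilde r$ both contribute zero. The other two terms are non-negative, so they vanish. Thus $\caA^*T=0$ and $\hat\nabla_ZT$ is pointwise a multiple of $T$. The multiple is zero, because $Te=e$ and $(\hat\nabla_ZT)e=0$.

So $T$ intertwines $\nabla^E,\Phi,\Phi^*$ with their counterparts on $\tilde E$, and $T^*$ does the same in the other direction. Hence $T^*T$ is $\nabla$-parallel, and $\ker(T^*T-I)$ is a $\nabla$-parallel sub-bundle. It contains $e$, so by irreducibility it is all of $E$, and $T$ is an isometry. As $T$ preserves $L_1\oplus1$ it preserves the orthogonal complement $L_2^{-1}$, which means $\zeta=0$. Thus $\tilde\gamma_j=\gamma_j$ and $\tilde q=q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:toda} and \ref{prop:irred} the classes in (a) correspond bijectively to pairs of effective divisors with a Toda solution. Send each of these to $(D_1,D_2,\xi)$, where $\xi$ is the class of the solution. By Corollary \ref{cor:inv} this map takes values in (b) and has properties (i)--(iii). It is surjective by Theorem \ref{thm:exist} and injective by Proposition \ref{prop:unique}.
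\end{proof}

\section{Holomorphic surfaces.}\label{sec:hol}

Setting $s_2=0$ in the calculations above gives \cite[Thm 1.2]{LofM}. As in that paper, the conditions on the data are only claimed to be necessary. Anti-holomorphic maps reduce to this case by complex conjugation in $\C^{2,1}$.

\begin{thm}[Loftin \& McIntosh]
Let $\rho$ be irreducible and let $f$ be holomorphic, with branch divisor $B$ of degree $b$. Then $V$ is an extension
\[
0\to K^{-1}(B)\stackrel{\Phi_1}{\to}V\to K^{-2}L\to0
\]
with non-zero class $\eta\in H^1(\Sigma_c,KL^{-1}(B))$, for a line bundle $L$ whose degree $l$ satisfies
\[
3(g-1)+\tfrac12b<l<6(g-1)-b.
\]
In particular $b<2(g-1)$. The data $(\Sigma_c,B,L,\C\eta)$, taken up to isomorphism of $L$, determine $(\rho,f)$ up to $G$-equivalence, and $\tau(\rho)=\tfrac23(6g-6-b-l)>0$.
\end{thm}

\begin{proof}
Since $\rho$ is irreducible $f$ is not constant, so $\Phi_1\neq0$. Put $D_1=B$ and $L_2=(V/L_1)^{-1}$, define $L=K^2L_2^{-1}$, and set $s_2=0$ and $d_2=\deg(KL_2)=6(g-1)-l$. The calculations of \S\ref{sec:toda} then give \eqref{eq:triple}--\eqref{eq:toledo} unchanged, with $q\in W$ and $\eta=-[q^*]$. If $q=0$ then $L_2^{-1}$ is $\nabla$-parallel by \eqref{eq:matrix}, contrary to irreducibility. So $q\neq0$, and $\eta\neq0$ by \eqref{eq:serre}. Now \eqref{eq:a} gives $a_1>a_2>0$, which is the stated pair of inequalities, and \eqref{eq:toledo} gives $\tau(\rho)$.

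If two pairs have the same data, we can scale the isomorphism between their bundles $L_2$ so that the classes $\eta$ agree. The proof of Proposition \ref{prop:unique} needed $s_2\neq0$ only to know that $\rho$ is irreducible. It therefore shows that the two triples \eqref{eq:triple} coincide, and Lemma \ref{lem:dict} finishes the proof.
\end{proof}

\end{document}
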